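# The Half-Duplex Two-Way Wiretap Channel: High-SNR Secrecy Capacity Against a Noiseless Eavesdropper

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two half-duplex users, Alice and Bob, exchange messages while an eavesdropper, Eve, observes the sum of their signals without noise. El Gamal, Koyluoglu, Youssef and El Gamal showed that random schedules and power levels give positive secrecy rates in this setting. We determine the best possible rates at high signal-to-noise ratio (SNR). For every code, adaptive or not, the secrecy sum rate is at most the entropy of the schedule given Eve's observation, and we show that this bound is attained in the limit. For the Gaussian channel, this gives a single-letter formula for the limiting capacity region for any compact set of eavesdropper locations, provided Eve's position is subject to an arbitrarily small uncertainty. We solve the formula when her location is unknown. The limiting region is $R_1+R_2\le 1.2646\ldots$ bits per channel use, attained by listening with probability $0.3399\ldots$ and drawing the power uniformly in decibels. The limit is exactly $1/2$ if Eve can detect collisions, and exactly $4/3$ for the modulo-2 channel with long packets.

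## I. Introduction

Shannon [1] showed that perfect secrecy over a noiseless channel needs a key as long as the message. Wyner [2] and Csiszár and Körner [3] showed that noise at the eavesdropper can replace the key. Maurer [4] and Ahlswede and Csiszár [5] added public discussion, which helps even when the eavesdropper has the better channel. In a two-way channel the users can also create Eve's noise themselves, because their signals interfere at her antenna [6]. Lai, El Gamal and Poor [7] showed that this remains useful when the receiver cannot transmit and listen at once. El Gamal, Koyluoglu, Youssef and El Gamal [8] then let both half-duplex users choose their transmission times and powers at random. They obtained achievable regions, and showed analytically and experimentally that such randomization confuses even a noiseless Eve equipped with an energy classifier.

That work left open how much secrecy the half-duplex channel supports, and how much depends on Eve's position. We answer both questions at high SNR, with no restriction on the code or on Eve's processing. Our outer bound says that the only secret available is the schedule, that is, who transmitted in each slot. It also says that adaptation cannot usefully correlate the two schedules. In particular, the capacity stays bounded as the power grows.

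The matching scheme has to overcome the fact that a transmitting user does not know whether the other user was listening. The users therefore do not try to agree on the schedule. They agree on certain fine digits of their signals, chosen at two different scales so that a collision masks both sets of digits. Eve's uncertainty about the schedule then becomes uncertainty about these digits, with vanishing loss. The scheme does not need Eve's channel gains. Optimizing it for an unknown location is a variational problem, which we solve in closed form.

Several related lines of work should be credited. Alpern and Schneider [9] observed that hiding the sender of a message allows key exchange, and Kramer [10] used random listen/transmit schedules to carry information. Jamming by the receiver is studied in [7], [11], [12]. Pierrot and Bloch [13] proved strong secrecy for the full-duplex region of [8] and left the half-duplex case open; see [14] for recent work on adaptive codes. He and Yener gave outer bounds for the two-way wiretap channel [15]. These contain the rate of a legitimate link and so grow with the power. They also found the secure degrees of freedom of the Gaussian two-way channel against an unknown Eve [16], by generating a key and then using it, as we do. Our outer bound uses the conditional independence of interactive protocols [4], [5] and an auxiliary output, in the spirit of [17], [18]. We know of no earlier matching converse for randomized half-duplex scheduling.

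Section II gives the outer bound and the capacity results for the modulo-2 and Gaussian channels. Section III finds the optimal randomization for an unknown location. Section IV concludes, and the appendices contain the proofs.

## II. Half-Duplex Channels

In each slot, user $i$ either sends a symbol $X_i\in\mathcal X_i$ or listens, which we write as $X_i=\,?$. Following [8], the *state* $S$ is $1$ if only Alice transmits, $2$ if only Bob transmits, $3$ if both transmit, and $4$ if neither does.

A transmitting user receives nothing. When listening, Alice receives $Y_1=\varphi_1(X_2,N_1)$ and Bob receives $Y_2=\varphi_2(X_1,N_2)$. The noises are independent across users and slots. Eve observes
$$Z_\theta=\zeta_\theta(X_1,X_2).$$
The parameter $\theta\in\Theta$ describes her location. She knows $\theta$, while the users know only $\Theta$. Eve is *noiseless* in the sense that $\zeta_\theta(\cdot,?)$ and $\zeta_\theta(?,\cdot)$ are one-to-one.

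The messages $W_1,W_2$ are independent and uniform, with rates $R_1,R_2$. Each input, including the decision to listen, may depend on the user's message, private randomness and past outputs. The users share no initial key.

**Definition 1.** A rate pair is *achievable* if, for every $\delta>0$ and all large $n$, some length-$n$ code with rates at least $R_1-\delta$ and $R_2-\delta$ has both error probabilities at most $\delta$ and
$$\sup_{\theta\in\Theta}\tfrac1n I(W_1,W_2;Z_\theta^n)\le\delta .$$
The secrecy capacity region $\mathcal C$ is the set of achievable pairs.

We write $\log$ for the base-2 logarithm, $h$ for binary entropy, and
$$\mathcal T(c)=\{(R_1,R_2):R_1,R_2\ge0,\ R_1+R_2\le c\}.$$
We also put $p_i=\Pr(X_i=\,?)$, $q_j=\Pr(S=j)$, and $\Phi(a_1,\dots,a_k)=\sum_j a_j\log\frac{a_1+\dots+a_k}{a_j}$.

**Theorem 1.** Consider a length-$n$ code with rates $R_1,R_2$ whose error probabilities and leakage rate are at most $\delta$. There are random variables $(U,X_1,X_2)$, with $X_1$ and $X_2$ independent given $U$, such that
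$$(1-\delta)(R_1+R_2)\le H(S\mid Z_\theta,U)+\delta+\frac2n\qquad\text{for all }\theta\in\Theta. \tag{1}$$

**Corollary 1.** If Eve can recognize state 4, then $\mathcal C\subseteq\mathcal T(4/3)$. If she can recognize states 3 and 4, then $\mathcal C\subseteq\mathcal T(1/2)$.

*Proof:* Both are proved in Appendix A.

These bounds hold for all alphabets, powers and legitimate links. The second case of Corollary 1 is the assumption under which the randomized scheduling region of [8, Corollary 4] was derived.

### A. The Modulo-Two Channel

Consider the noiseless half-duplex modulo-2 channel of [8], with one packet of $2k$ bits per slot. Eve and any listening user observe the bitwise sum of the transmitted packets, or $?$ if there is none. Rates are in bits per slot.

**Theorem 2.** For $k\ge6$,
$$\mathcal T\!\left(\tfrac43-(k+2)2^{-k}\right)\subseteq\mathcal C\subseteq\mathcal T\!\left(\tfrac43\right).$$

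*Proof:* See Appendix B.

Each user listens with probability $1/3$. Alice puts data in the first half of her packet and random bits in the second half, and Bob does the opposite. A collision therefore hides both data fields, and it looks to Eve exactly like a single transmission.

### B. The Gaussian Channel

Let $\mathbb F$ be $\mathbb R$ or $\mathbb C$. Listening means sending $0$. This loses no generality, since a user who sends $0$ may as well listen. The channel is
$$Y_1=X_2+N_1\ \text{ if }X_1=0,\qquad Y_2=X_1+N_2\ \text{ if }X_2=0,\qquad Z_\theta=X_1+\theta X_2 .$$
The noises are standard Gaussian, circularly symmetric in the complex case. Each user has average power at most $\rho$. Nobody is told the state.

Here $\theta$ is the ratio of Eve's two channel gains, and $\Theta$ is a nonempty compact subset of $\mathbb F\setminus\{0\}$. In the near-field model of [8, Section IV], $|\theta|=(d_{AE}/d_{BE})^{\alpha/2}$, where $d_{AE},d_{BE}$ are Eve's distances to the users and $\alpha$ is the path loss exponent. Denote the capacity region by $\mathcal C(\Theta,\rho)$.

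Let $\mathcal P$ be the set of laws under which $X_1,X_2$ are independent and each is either $0$ or drawn from a density. Define
$$\Gamma(\Theta)=\sup_{k\ge1}\ \sup_{P_1,\dots,P_k\in\mathcal P}\ \min_{\theta\in\Theta}\ \frac1k\sum_{j=1}^kH_{P_j}(S\mid Z_\theta). \tag{2}$$
The average over $j$ is ordinary time sharing. For $0<\epsilon<1$, let $\Theta^\epsilon=\{g\theta:\theta\in\Theta,\ |g-1|\le\epsilon\}$.

**Theorem 3.**

(a) If $R<\Gamma(\Theta)$, then $\mathcal T(R)\subseteq\mathcal C(\Theta,\rho)$ for all large $\rho$. The codes satisfy strong secrecy: $\sup_\theta I(W_1,W_2;Z_\theta^n)\to0$.

(b) $\mathcal C(\Theta^\epsilon,\rho)\subseteq\mathcal T(\Gamma(\Theta))$ for every $\rho$ and $\epsilon$.

(c) $\Gamma(\Theta^\epsilon)\to\Gamma(\Theta)$ as $\epsilon\downarrow0$.

Consequently,
$$\lim_{\epsilon\downarrow0}\ \lim_{\rho\to\infty}\mathcal C(\Theta^\epsilon,\rho)=\mathcal T(\Gamma(\Theta)).$$

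*Proof:* See Appendix C.

We note three consequences.

1. Let $\Theta_r=\{\theta:1/r\le|\theta|\le r\}$. By (a) and (b), the limiting region for $\Theta_r$ lies between $\mathcal T(\Gamma(\Theta_r))$ and $\mathcal T(\Gamma(\Theta_{r'}))$ for every $1\le r'<r$. Since $\Gamma(\Theta_r)$ is monotone in $r$, the limit equals $\mathcal T(\Gamma(\Theta_r))$ for all but countably many $r>1$.

2. If $\mathcal T(R)$ is achievable at power $\rho_0$, then using a fraction $\rho/\rho_0$ of the time achieves $\mathcal T(R\rho/\rho_0)$ at power $\rho<\rho_0$. Theorem 4 below shows that $\Gamma(\Theta)>0$. The secrecy capacity is therefore positive at every SNR.

3. Part (a) remains valid if Eve's receiver is noisy.

## III. Randomization for Secrecy: An Unknown Eavesdropper Location

In practice the users know little about $\theta$. The relevant quantity is then the rate they can guarantee for every compact $\Theta$. Let $L=1.9420\ldots$ be the unique positive solution of
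$$L\ln(2L/e)=\ln2,$$
and put
$$p^*=\frac1{1+L}=0.3398\ldots,\qquad \Gamma^*=\log\frac1{p^*}-(1-p^*)\log\frac e2=1.2646\ldots$$

**Theorem 4.** For every compact $\Theta\subset\mathbb F\setminus\{0\}$,
$$\Gamma^*\le\Gamma(\Theta)\le\tfrac43,\qquad\text{and}\qquad\lim_{r\to\infty}\Gamma(\Theta_r)=\Gamma^* .$$
The value $\Gamma^*$ is approached as $\Lambda\to\infty$ by the following inputs. Each user listens with probability $p^*$. Otherwise the user sends a symbol with uniform phase (or sign) and with $\ln|X_i|$ uniform on $[0,\Lambda]$.

*Proof:* See Appendix D.

Let $c(\Theta)$ be the limit of the secrecy sum capacity as $\rho\to\infty$.

**Corollary 2.**

1. $\inf_\Theta c(\Theta)=\lim_{r\to\infty}c(\Theta_r)=\Gamma^*$, where the infimum is over compact sets.
2. If $\Theta$ is compact and uncountable, then $\Gamma^*\le c(\Theta)\le4/3$.
3. If Eve is told when both users transmit, the limiting region is $\mathcal T(1/2)$ for every compact $\Theta$.
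4. If Alice's schedule is fixed in advance, the limiting region is $\mathcal T(1)$ for every compact $\Theta$.
5. If $\Theta$ is allowed to be unbounded, then $\mathcal C(\Theta,\rho)=\{(0,0)\}$ for every $\rho$.

*Proof:* See Appendix E.

### A. Numerical Results

The limiting values are collected below. The first row is immediate from (1).

| Setting (noiseless Eve) | Limiting secrecy sum capacity |
|---|---|
| Both schedules fixed in advance | $0$ |
| Gaussian, Eve detects collisions | $1/2$ |
| Gaussian, only one schedule is random | $1$ |
| Gaussian, Eve's location unknown | $1.2646$ |
| Modulo-2, long packets | $4/3$ |

These values can be compared with earlier results as follows.

1. The binary scheme of [8, Corollary 5] gives about $0.12$ bit per user at infinite SNR against a distant Eve with a memoryless classifier. The one-sided scheme of [7] gives $1/2$ bit on the noiseless binary channel. Our schemes use larger alphabets. With 16-bit packets, Theorem 2 already gives $1.29$ bits per slot.

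2. The rates computed in [8] fall as Eve moves toward one user. At high SNR, most of this loss can be avoided. Any knowledge of her location that leaves uncountably many values of $\theta$ is worth at most $4/3-\Gamma^*<0.07$ bit. Part 5 of Corollary 2 shows that some bound on $\theta$ is nevertheless needed.

3. Letting Eve detect collisions, as in [8, Section III], costs more than half of the capacity.

## IV. Conclusion

Against a noiseless eavesdropper, the secrecy capacity of the half-duplex two-way channel at high SNR is the entropy of the schedule that the users can hide. Independent random schedules are optimal, and for an unknown location so is power that is uniform in decibels. The outer bounds hold at every SNR, but the Gaussian scheme approaches them only as the dynamic range grows without bound. We have not determined the exact capacity at finite SNR, against an eavesdropper with bounded receiver gain, or when $\theta$ is known with infinite precision.

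## Appendix A: Proof of Theorem 1 and Corollary 1

**Theorem 1.** Let $A$ consist of $W_1$, Alice's private randomness and $N_1^n$. Define $B$ for Bob in the same way. Then $A$ and $B$ are independent. Put
$$T_t=\begin{cases}(1,X_{1,t})&S_t=1,\\(2,X_{2,t})&S_t=2,\\ S_t&S_t\in\{3,4\}.\end{cases}$$
This sequence has three properties.

(i) $T_t$ is a function of $(S_t,Z_{\theta,t})$, because Eve is noiseless.

(ii) By induction on $t$, $X_{1,t}$ is a function of $(A,T^{t-1})$ and $Y_{1,t}$ is a function of $(A,T^t)$. The same holds for Bob with $B$.

(iii) $A$ and $B$ are independent given $T^t$. Indeed, conditional independence given a variable $D$ is preserved when we also condition on a function of $(A,D)$, or on a function of $(B,D)$. By (ii), $T_t$ can be revealed in three such steps: whether Alice listens, whether Bob listens, and the symbol of the lone transmitter if there is one.

Bob decodes $W_1$ from $(B,T^n)$. By (iii) and Fano's inequality,
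$$H(W_1\mid T^n)=H(W_1\mid B,T^n)\le1+\delta nR_1,$$
and similarly for $W_2$. With $W=(W_1,W_2)$, property (i) gives
$$\begin{aligned}n(R_1+R_2)&=I(W;Z_\theta^n)+H(W\mid Z_\theta^n)\\&\le n\delta+H(S^n\mid Z_\theta^n)+H(W\mid T^n)\\&\le n\delta+H(S^n\mid Z_\theta^n)+2+\delta n(R_1+R_2).\end{aligned}$$
Using (i) again,
$$H(S^n\mid Z_\theta^n)=\sum_tH(S_t\mid S^{t-1},Z_\theta^n)\le\sum_tH(S_t\mid T^{t-1},Z_{\theta,t}).$$
Let $J$ be an independent uniform time index, and set $U=(J,T^{J-1})$ and $X_i=X_{i,J}$. The law of these variables does not depend on $\theta$. The inputs are independent given $U$ by (ii) and (iii). This proves (1). ∎

**Corollary 1.** Condition on $U=u$, so that the inputs are independent. If Eve recognizes state 4, then
$$H(S\mid Z_\theta,U=u)\le F(p_1,p_2):=h(p_1)+h(p_2)-h(p_1p_2).$$
On the boundary of $[0,1]^2$ we have $F\le1$. An interior critical point satisfies
$$g(p_1)=g(p_2)=g(p_1p_2),\qquad g(x)=x\log\frac{1-x}x .$$
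The function $g$ is strictly concave, so it takes each value at most twice. Since $p_1p_2<\min(p_1,p_2)$, this forces $p_1=p_2=p$ with $p^2<x_0<p$, where $x_0$ maximizes $g$. On that range of $p$, the difference $g(p)-g(p^2)$ is strictly decreasing, and it vanishes at $p=1/3$. Hence
$$\max F=F(1/3,1/3)=4/3. \tag{3}$$

If Eve recognizes states 3 and 4, then $h(x)\le2\sqrt{x(1-x)}$ gives
$$H(S\mid Z_\theta,U=u)\le\Phi(q_1,q_2)\le2\sqrt{p_1(1-p_1)p_2(1-p_2)}\le\tfrac12 .\qquad∎$$

## Appendix B: Proof of Theorem 2

The outer bound is Corollary 1. For the inner bound we use [8, Theorem 2], also proved in [13]. It states that for a discrete memoryless two-way wiretap channel and independent pairs $(C_1,X_1)$, $(C_2,X_2)$, all nonnegative rates satisfying
$$R_1\le I_1:=I(C_1;Y_2\mid X_2),\qquad R_2\le I_2:=I(C_2;Y_1\mid X_1),$$
$$R_1+R_2\le I_1+I_2-I(C_1,C_2;Z)$$
are achievable.

Let $m=2^k$, and let $C_1,C_2,J_1,J_2$ be independent uniform $k$-bit strings. Independently of these, each user listens with probability $1/3$. Otherwise Alice sends $(C_1,J_1)$ and Bob sends $(J_2,C_2)$. Then $(q_1,q_2,q_3,q_4)=(2,2,4,1)/9$, and $I_1=I_2=2k/9\ge4/3$.

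Write $C=(C_1,C_2)$. In state 3, $Z$ is independent of $C$, so $I(C;Z\mid S)=I_1+I_2$. In states 1, 2 and 3, $Z$ is uniform, so $H(S\mid Z)=4/3$. Since $C$ is independent of $S$,
$$I_1+I_2-I(C;Z)=I(C;S\mid Z)=\tfrac43-H(S\mid C,Z).$$

Given $(C,Z)$ with $Z\ne\,?$, test whether the first half of $Z$ equals $C_1$ and whether the second half equals $C_2$. Both tests succeed and $S=1,2,3$ with probabilities $(2m,2m,4)/(9m^2)$. Only the first succeeds and $S=1,3$ with probabilities $(m-1)(2m,4)/(9m^2)$, and symmetrically for the second. If neither succeeds, then $S=3$. Using $\Phi(a,b)\le b\log(e(a+b)/b)$,
$$H(S\mid C,Z)\le\frac{\Phi(2m,2m,4)+2(m-1)\Phi(2m,4)}{9m^2}\le\frac{4m+8m\log(em)}{9m^2}\le\frac{k+2}m.\qquad∎$$

## Appendix C: Proof of Theorem 3

**Preliminaries.** Distances between laws are in total variation. Suppose $D,D'$ take values in a set of size $N$, and the laws of $(D,E)$ and $(D',E')$ are within distance $\tau$. Coupling the two pairs and conditioning on whether they agree gives
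$$|H(D\mid E)-H(D'\mid E')|\le\omega_N(\tau):=\tau\log N+h(\min\{\tau,1/2\}). \tag{4}$$
The function $\omega_N$ is concave and nondecreasing.

Translations and nonzero scalings act continuously on $L^1(\mathbb F)$. By (4), $\theta\mapsto H_P(S\mid Z_\theta)$ is therefore continuous for each $P\in\mathcal P$. This proves (c).

Fan's minimax theorem [19] says that the minimum and supremum of a bilinear payoff on two convex sets may be exchanged when the minimizing set is compact and the payoff is continuous on it. Applied to probability measures $\pi$ on $\Theta$ and finite mixtures from $\mathcal P$, it gives
$$\Gamma(\Theta)=\min_\pi\ \sup_{P\in\mathcal P}\int H_P(S\mid Z_\theta)\,d\pi(\theta). \tag{5}$$

**Choice of digits.** For $P\in\mathcal P$ write $X_i=B_i\tilde X_i$, where $B_i\in\{0,1\}$, $\tilde X_i$ has a density, and all four variables are independent. For $m$ a power of two and scales $s_1,s_2>0$, put
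$$D_i(x)=\lfloor m\,\mathrm{Re}(x)/s_i\rfloor \bmod m,\qquad C_i=D_i(\tilde X_i),\qquad C=(C_1,C_2).$$
The digit $C_i$ is defined even when user $i$ listens, and $C$ is independent of $S$. Let $E_\theta$ denote either $Z_\theta$ or $(Z_\theta,\mathbf 1\{S=3\})$. The second choice is needed only for Corollary 2.

**Lemma 1.** For every $P\in\mathcal P$ and $\eta>0$ there are $m,s_1,s_2$ such that, for all $\theta\in\Theta$,
$$H(C\mid E_\theta)-(2-q_1-q_2)\log m\ge H(S\mid E_\theta)-\eta .$$

*Proof:* Choose $r$ with $\Theta\subseteq\Theta_r$. Fix $m$ and $\gamma>0$, and let $\tilde Z=\tilde X_1+\theta\tilde X_2$. We first choose the scales so that, for all $\theta\in\Theta$,
$$(C_1,C_2,\tilde Z)\text{ is within distance }\gamma\text{ of }\mathrm{Unif}\otimes\mathrm{Unif}\otimes\mathrm{Law}(\tilde Z). \tag{6}$$

Let $\alpha(t)$ be the largest distance between the law of $(\tilde X_1,\tilde X_2)$ and a translate of it by at most $t$ in each coordinate. Then $\alpha(t)\to0$ as $t\downarrow0$.

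For $0\le j<m$ and $u=js_2/m$, translate the pair by $(-\theta u,u)$. This leaves $\tilde Z$ unchanged and adds $j$ to $C_2$ modulo $m$. Averaging over $j$ shows that $(C_2,\tilde Z)$ is within $\alpha(rs_2)$ of $\mathrm{Unif}\otimes\mathrm{Law}(\tilde Z)$. Fix $s_2$ so that $\alpha(rs_2)\le\gamma/2$.

Next, for $u=js_1/m$, translate the pair by $(u,-u/\theta)$. This leaves $\tilde Z$ unchanged and adds $j$ to $C_1$. It changes $C_2$ only if $\mathrm{Re}\,\tilde X_2$ is within $rs_1$ of the grid $(s_2/m)\mathbb Z$, an event whose probability tends to $0$ with $s_1$. Averaging over $j$ shows that, for small $s_1$, the triple is within $\gamma/2$ of $\mathrm{Unif}\otimes\mathrm{Law}(C_2,\tilde Z)$. This proves (6).

In state 1, $C_2$ is independent of $Z_\theta$. In state 2, $C_1$ is, and in state 4 both are. State 3 is covered by (6), which also shows that each $C_i$ is nearly uniform. Since $q_1+q_2+2q_3+2q_4=2-q_1-q_2$, inequality (4) gives
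$$H(C\mid Z_\theta,S)\ge(2-q_1-q_2)\log m-2\omega_{m^2}(\gamma).$$

Now estimate $S$ from $(C,Z_\theta)$ by the first rule that applies:

- output $4$ if $Z_\theta=0$;
- output $1$ if $D_1(Z_\theta)=C_1$;
- output $2$ if $D_2(Z_\theta/\theta)=C_2$;
- otherwise output $3$.

There is no error in states 1 and 4. By (6), the error probability in states 2 and 3 is at most $2/m+\gamma$. Fano's inequality gives $H(S\mid C,E_\theta)\le\omega_4(2/m+\gamma)$. Finally,
$$H(C\mid E_\theta)=H(C\mid Z_\theta,S)+H(S\mid E_\theta)-H(S\mid C,E_\theta).$$
Choose $m$ large and then $\gamma$ small. ∎

**Privacy amplification.** We need the standard hashing bound in a form that is uniform over Eve's channel.

**Lemma 2.** Let $(C_t,E_t)$, $1\le t\le n$, be independent pairs, where $C_t$ takes $N$ values and $H(C_t\mid E_t)\ge H_0$. Let $F$ be an $\ell$-bit function of $C^n$. Let $K$ be an $\ell'$-bit two-universal hash of $C^n$, with independent seed $G$. If $\ell+\ell'\le n(H_0-2\delta)$, then $(K,F,G,E^n)$ is within $2^{1-cn}$ of $\mathrm{Unif}\otimes\mathrm{Law}(F,G,E^n)$, where $c>0$ depends only on $N$ and $\delta$.

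*Proof:* The variables $\iota_t=-\log\Pr(C_t\mid E_t)$ are nonnegative. Their means are at least $H_0$, and their second moments are bounded in terms of $N$ alone. Chernoff's bound, with $e^{-x}\le1-x+x^2/2$ for $x\ge0$, gives
$$\Pr\Big(\sum_t\iota_t<n(H_0-\delta)\Big)\le2^{-c'n},$$
where $c'>0$ depends only on $N$ and $\delta$. Delete this event. Under the remaining measure, the probability of guessing $C^n$ from $(F,E^n)$ is at most $\beta=2^{\ell-n(H_0-\delta)}$. The leftover hash lemma with side information [20] bounds the distance from uniform by $\frac12\sqrt{2^{\ell'}\beta}\le2^{-n\delta/2}$. ∎

**Proof of (a).** Fix $R<R'<\Gamma(\Theta)$. Choose $P_1,\dots,P_k$ for which the minimum in (2) exceeds $R'$. By (4), we may assume that all inputs are bounded in modulus by some $b$. Choose digits for each $P_j$ by Lemma 1, with $\eta$ small.

In the first phase, the users send $n$ independent groups of $k$ slots with these laws, multiplying all signals by $\lambda=\sqrt\rho/b$. The common factor does not change Eve's information.

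In each slot Bob records $\hat Y_2=D_1(Y_2/\lambda)$ if he listens and $|Y_2|>\sqrt\lambda$. Otherwise he records an erasure. Almost surely $\tilde X_1$ is nonzero and is not a discontinuity point of $D_1$. Hence, with probability tending to one as $\rho\to\infty$, his record is $C_1$ in state 1 and an erasure in all other states. Therefore
$$H(C_1\mid\hat Y_2)\le(1-q_1)\log m+o(1).$$
Alice forms $\hat Y_1$ in the same way, with $H(C_2\mid\hat Y_1)\le(1-q_2)\log m+o(1)$.

From here on, let these symbols denote whole groups of $k$ slots. By Lemma 1, for some fixed $\delta>0$ and all large $\rho$,
$$\min_{\theta\in\Theta}H(C\mid E_\theta)-H(C_1\mid\hat Y_2)-H(C_2\mid\hat Y_1)>kR'+4\delta. \tag{7}$$

In the second phase, Alice sends a Slepian–Wolf index of $C_1^n$ at rate $H(C_1\mid\hat Y_2)+\delta$, together with a hash seed of length $O(n)$. Bob sends an index of $C_2^n$ at rate $H(C_2\mid\hat Y_1)+\delta$. Both users recover $C^n$ with exponentially small error probability [21], and hash it to a key of $\lfloor nkR'\rfloor$ bits. They then exchange their messages using disjoint parts of the key as one-time pads. The key may be split between the two directions in any proportion.

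The second phase carries $O(n)$ bits, with a constant that does not depend on $\rho$. The users send these bits in turn, using ordinary Gaussian channel codes of rate $\frac14\log(1+\rho)$ and exponentially small error probability. This takes $O(n/\log\rho)$ slots. For large $\rho$, the overall sum rate therefore exceeds $R$.

Eve's view of the second phase is a function of the indices, the seed and the ciphertexts. By (7) and Lemma 2, the key is exponentially close to being uniform and independent of $E_\theta^n$, the indices and the seed, uniformly in $\theta$. Decoding errors are also exponentially unlikely. Thus the messages and Eve's whole view are exponentially close to independent. The messages have $O(n)$ bits, so (4) shows that the leakage tends to zero uniformly in $\theta$. ∎

**Converse.** The inputs in Theorem 1 need not have densities. The next lemma shows that singular inputs do not help at a typical location.

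**Lemma 3.** Let $X_1,X_2$ be any independent $\mathbb F$-valued variables. Put $X_i^\eta=X_i+\eta G_i\mathbf 1\{X_i\ne0\}$, where $G_1,G_2$ are independent standard Gaussians, independent of the inputs. For Lebesgue-almost every $\theta$,
$$H(S\mid X_1+\theta X_2)\le\liminf_{\eta\downarrow0}H(S\mid X_1^\eta+\theta X_2^\eta).$$

*Proof:* Let $\tilde X_1,\tilde X_2$ be independent, with $\tilde X_i$ distributed as $X_i$ given $X_i\ne0$. If $X_i=0$ almost surely, take any nonzero $\tilde X_i$. Let $\mathcal N_i$ be a Lebesgue-null Borel set that contains $0$ and carries the singular part of the law of $\tilde X_i$.

For fixed nonzero $x_1,x_2$, each of the conditions
$$\theta x_2\in\mathcal N_1,\qquad x_1+\theta x_2\in\mathcal N_1,\qquad x_1\in\theta\mathcal N_2,\qquad x_1+\theta x_2\in\theta\mathcal N_2$$
holds only on a null set of $\theta$. By Fubini's theorem, for almost every $\theta$ all four have probability zero at $(\tilde X_1,\tilde X_2)$. Fix such a $\theta$, and let $\mu_j$ be the law of $X_1+\theta X_2$ in state $j$.

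Only state 4 gives mass to $0$. Only state 1 gives mass to $\mathcal N_1\setminus\{0\}$, and only state 2 to $\theta\mathcal N_2\setminus\{0\}$. Outside these sets, only $\mu_3$ can have a singular part. The singular parts therefore identify the state and contribute no conditional entropy. If $f_j$ is the density of the absolutely continuous part of $\mu_j$, then
$$H(S\mid X_1+\theta X_2)=\int\Phi(q_1f_1,q_2f_2,q_3f_3)\,dz .$$

Smoothing leaves $S$ unchanged almost surely. For $j\le3$, it replaces $\mu_j$ by its convolution with a Gaussian of variance proportional to $\eta^2$. By Lebesgue's differentiation theorem for measures, the resulting densities converge to $f_j$ almost everywhere. Since $\Phi$ is continuous and nonnegative, Fatou's lemma completes the proof. ∎

**Proof of (b).** Let $\pi$ attain the minimum in (5). Draw $\theta$ from $\pi$ and, independently, $g$ uniformly from $\{|g-1|\le\epsilon\}$. Given a code for $\Theta^\epsilon$, take $(U,X_1,X_2)$ from Theorem 1 and condition on $U=u$.

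By Lemma 3 and Fubini's theorem, for almost every $g$ the conclusion of that lemma holds at $g\theta$ for $\pi$-almost every $\theta$. The law of $(X_1^\eta,gX_2^\eta)$ belongs to $\mathcal P$. Fatou's lemma and (5) thus give
$$\int H(S\mid Z_{g\theta},U=u)\,d\pi(\theta)\le\Gamma(\Theta).$$
The integrands are measurable because conditional entropy is weakly upper semicontinuous in the joint law. Averaging over $u$ and $g$, and applying (1) at $g\theta\in\Theta^\epsilon$, we obtain
$$(1-\delta)(R_1+R_2)\le\Gamma(\Theta)+\delta+2/n .$$
This proves (b). The double limit follows from (b), (c), and (a) applied to $\Theta^\epsilon$. ∎

## Appendix D: Proof of Theorem 4

For $P\in\mathcal P$, almost surely $Z_\theta=0$ exactly when $S=4$. Hence $\Gamma(\Theta)\le4/3$ by (3). For the other claims, we first solve the problem in which Eve sees only the larger of the two log-amplitudes.

**Lemma 4.** Let $M_1,M_2$ be independent. Suppose $M_i=-\infty$ (user $i$ listens) with probability $p_i$, and that $M_i$ otherwise has a density on $\mathbb R$. Then
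$$H(S\mid\max(M_1,M_2))\le\Gamma^* ,$$
with equality if $M_1,M_2$ are identically distributed and $p_1=p_2=p^*$.

*Proof:* We use nats in this proof. If some $p_i$ is $0$ or $1$, then $S$ takes at most two values and the bound holds. Otherwise put $a=(1-p_1)/p_1$ and $b=(1-p_2)/p_2$, and assume $a\le b$ by symmetry.

*Step 1: a bound that depends only on $a$ and $b$.* Define
$$x(t)=\frac{\Pr(-\infty<M_1\le t)}{p_1},\qquad y(t)=\frac{\Pr(-\infty<M_2\le t)}{p_2},\qquad s=\frac{x+y}2,\qquad w=xy .$$
In states $1,2,3$, the maximum is distributed according to $p_1p_2\,dx$, $p_1p_2\,dy$ and $p_1p_2\,dw$, respectively. Also $1/(p_1p_2)=(1+a)(1+b)$.

Put $\sigma=\min(s,a)$ and fix $0<\lambda<1$. Bound the conditional entropy $H$ by the cross entropy with the test distribution $(\lambda,\,1-\lambda,\,\sigma)/(1+\sigma)$ on states $1,2,3$. This gives
$$(1+a)(1+b)H\le2\int\ln(1+\sigma)\,ds+\int\ln\Big(1+\frac1\sigma\Big)dw-a\ln\lambda-b\ln(1-\lambda).$$
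The first term equals $(2+a+b)\ln(1+a)-2a$. For the second, write
$$\ln\Big(1+\frac1\sigma\Big)=\ln\Big(1+\frac1a\Big)+\int_\sigma^a\frac{du}{u(1+u)} .$$
Since $w\le s^2$, the set $\{s<u\}$ has $dw$-measure at most $u^2$. The second term is therefore at most
$$ab\ln\Big(1+\frac1a\Big)+\int_0^a\frac{u\,du}{1+u}=ab\ln\Big(1+\frac1a\Big)+a-\ln(1+a).$$
With $\psi(a)=(1+a)\ln(1+a)-a\ln a$, we obtain
$$(1+a)(1+b)H\le(1+a)\ln(1+a)-a+b\psi(a)-a\ln\lambda-b\ln(1-\lambda). \tag{8}$$

*Step 2: the symmetric case.* If $x=y$ and $\lambda=1/2$, then the test distribution is the true posterior and $w=s^2$. So (8) is an equality, and $H=f(a)$, where
$$f(a)=\frac{(1+a)^2\ln(1+a)-a^2\ln a-a+2a\ln2}{(1+a)^2},\qquad f'(a)=\frac{2\,[\ln2-a\ln(2a/e)]}{(1+a)^3}.$$
Thus $f$ has its unique maximum at $L$, and $1<L<2$. The numerator of $f$ has derivative $2\psi+2\ln2$. So $f'(L)=0$ shows that $v:=f(L)$ satisfies
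$$v(1+L)=\psi(L)+\ln2,\qquad v=\ln(1+L)-(1-\ln2)\frac L{1+L}=\Gamma^*\ln2 . \tag{9}$$
We also record that $v\ge f(2)=\ln3-2/9>\ln2.4$.

*Step 3: the general case.* Put $\kappa(a)=v(1+a)-\psi(a)$. By (8),
$$(1+a)(1+b)(H-v)\le(1+a)(\ln(1+a)-v)-a-b\kappa(a)-a\ln\lambda-b\ln(1-\lambda). \tag{10}$$

If $\kappa(a)\ge\ln2$, take $\lambda=1/2$. The right side of (10) is then nonincreasing in $b$. At $b=a$ it equals $(1+a)^2(f(a)-v)\le0$.

Suppose instead that $\kappa(a)<\ln2$. The function $\kappa$ is convex, with
$$\kappa'(a)=v-\ln(1+1/a),\qquad a\kappa'(a)=\kappa(a)+\ln(1+a)-v . \tag{11}$$
Its minimum value is $\ln(e^v-1)>\ln1.4$. By (9), $\kappa(L)=\ln2$, and $\kappa'(L)>v-\ln2>0$. Hence $a<L$, and $\kappa<\ln2$ on $[a,L)$.

Take $1-\lambda=e^{-\kappa(a)}$. The terms in $b$ cancel, and the right side of (10) becomes
$$D(a)=(1+a)(\ln(1+a)-v)-a-a\ln\big(1-e^{-\kappa(a)}\big).$$
We have $D(L)=(1+L)^2(f(L)-v)=0$. It therefore suffices to show that $D'\ge0$ wherever $\kappa<\ln2$.

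At such a point, $\beta=e^\kappa-1$ lies in $(0.4,1)$. Using (11) and $-\ln\beta\ge2(1-\beta)/(1+\beta)$,
$$D'=-\ln\beta-a\kappa'\,\frac{1-\beta}\beta\ \ge\ \frac{1-\beta}\beta\left[\frac{2\beta}{1+\beta}-\ln(1+\beta)-\big(\ln(1+a)-v\big)\right].$$
The function $2\beta/(1+\beta)-\ln(1+\beta)$ increases on $[0,1]$ and exceeds $0.23$ at $\beta=0.4$. On the other hand, (9) and $a<L<2$ give
$$\ln(1+a)-v<\tfrac23(1-\ln2)<0.21 .$$
So $D'>0$ at such points, and $H\le v$. ∎

**Lower bound.** Use the inputs stated in Theorem 4, and let $X_{\max}$ be the input of larger modulus. We show that the distance between $(S,Z_\theta)$ and $(S,X_{\max})$ tends to $0$ as $\Lambda\to\infty$, uniformly on $\Theta$.

The laws of $\theta\tilde X_2$ and $\tilde X_2$ are within $|\ln|\theta||/\Lambda$, so it suffices to take $\theta=1$. Only state 3 then needs an argument. Let $d$ be the real dimension of $\mathbb F$. Given that the smaller input is $x$, the larger has density proportional to $|z|^{-d}$ on $|x|<|z|<e^\Lambda$.

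The function $|z|^{-d}\mathbf 1\{1<|z|<Q\}$ has integral proportional to $\ln Q$. Its gradient, including the two jumps, has total mass bounded independently of $Q$. A unit translation therefore changes it by $O(1)$ in $L^1$. After rescaling by $|x|$, this shows that adding $x$ changes the conditional law of the larger input by at most
$$\min\{1,\ c_d/(\Lambda-\ln|x|)\}$$
for a constant $c_d$. The expectation of this bound tends to $0$ by dominated convergence, since the law of $\Lambda^{-1}\ln|x|$ does not depend on $\Lambda$ and has no atom at $1$.

The phase of $X_{\max}$ carries no information about $S$. By (4) and the equality case of Lemma 4, $H(S\mid Z_\theta)\to\Gamma^*$ uniformly on $\Theta$. Hence $\Gamma(\Theta)\ge\Gamma^*$.

**Upper bound as $r\to\infty$.** Let $\ln r\ge1$ and $\Delta=\sqrt{\ln r}$. In (5), take $\theta=e^\xi$ with $\xi$ uniform on $[-\ln r,\ln r]$. Fix any $P\in\mathcal P$.

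Let $\tau$ be uniform on $[0,\Delta]$, and define the quantizer $[t]=\lfloor(t+\tau)/\Delta\rfloor$, with $[-\infty]=-\infty$. Let $U_1,U_2$ be uniform on $[0,1]$, with all these auxiliary variables independent. Put
$$A_1=\ln|X_1|,\qquad A_2=\ln|\theta X_2|,\qquad M_i=[A_i]+U_i .$$
For fixed $(\xi,\tau)$, Lemma 4 applies to $M_1,M_2$.

Let $\bar U=U_1$ if $[A_1]\ge[A_2]$, and $\bar U=U_2$ otherwise. Then $\bar U$ is uniform and independent of the inputs. Outside state 3,
$$\max(M_1,M_2)=\big[\ln|Z_\theta|\big]+\bar U. \tag{12}$$
In state 3, the event $|A_1-A_2|\le\Delta$ has probability at most $1/\Delta$ over $\xi$. Off this event, $[A_1]\ne[A_2]$, and $\ln|Z_\theta|$ is within $1$ of $\max(A_1,A_2)$. These two numbers then fall in different cells with probability at most $1/\Delta$ over $\tau$. So (12) fails with overall probability at most $2/\Delta$.

For fixed $(\xi,\tau)$, the right side of (12) is a randomized function of $Z_\theta$. Data processing, Lemma 4, inequality (4) and the concavity of $\omega_4$ give
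$$\int H_P(S\mid Z_\theta)\,d\pi(\theta)\le\Gamma^*+\omega_4\big(2/\sqrt{\ln r}\big).$$
This holds for every $P\in\mathcal P$. By (5) and the lower bound, $\Gamma(\Theta_r)\to\Gamma^*$. ∎

## Appendix E: Proof of Corollary 2

1. Theorems 3(a) and 4 give $c(\Theta)\ge\Gamma^*$. Since $\Theta_r^{1/2}\subseteq\Theta_{2r}$, Theorem 3(b) gives $c(\Theta_{2r})\le\Gamma(\Theta_r)$, which tends to $\Gamma^*$.

2. For the variables in Theorem 1, the events $\{S=3,\ X_1+\theta X_2=0\}$ are disjoint for different $\theta$. One of them therefore has probability zero. At that $\theta$, Eve recognizes state 4 almost surely, and (1) and (3) apply.

3. Eve now recognizes states 3 and 4, so Corollary 1 gives the outer bound. For achievability, use the inputs of Theorem 4 with $p_1=p_2=1/2$. The laws of $Z_\theta$ in states 1 and 2 are within $|\ln|\theta||/\Lambda$. Hence $H(S\mid Z_\theta,\mathbf 1\{S=3\})\to1/2$ uniformly on $\Theta$. Apply the proof of Theorem 3(a) with the second choice of $E_\theta$.

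4. Given $U$, the state takes at most two values, so (1) gives the outer bound. For achievability, let Alice always transmit in the first phase, with a fixed density. Let Bob listen with probability $1/2$ and otherwise send a Gaussian symbol of small variance. As that variance tends to $0$, the laws of $Z_\theta$ in states 1 and 3 merge in total variation, uniformly on $\Theta$. So $H(S\mid Z_\theta)\to1$, and the proof of Theorem 3(a) applies. Its second phase can use a fixed schedule and codewords with no zero symbols.

5. Fix a code, and put $T_t'=(X_{2,t},\,X_{1,t}\mathbf 1\{X_{2,t}=0\})$. Properties (ii) and (iii) of Appendix A hold for $T'$, so $H(W\mid T'^n)\le2+\delta n(R_1+R_2)$. As $|\theta|\to\infty$,
$$\Big(Z_{\theta,t}/\theta,\ \ Z_{\theta,t}\,\mathbf 1\big\{|Z_{\theta,t}|\le\sqrt{|\theta|}\big\}\Big)\to T_t'\quad\text{almost surely.}$$
Mutual information is lower semicontinuous, so
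$$n\delta\ge\sup_\theta I(W;Z_\theta^n)\ge I(W;T'^n)\ge(1-\delta)n(R_1+R_2)-2 .$$
Letting $n\to\infty$ and $\delta\to0$ gives $R_1=R_2=0$. ∎
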